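# Dynamical control of multilevel open systems for unlimited times and the exact freezing region of a qutrit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the populations of a Markovian open system can follow a preset path, or stay frozen, for an unlimited time. For any number of levels, one set of inequalities guarantees that inverse-engineered pulses never break down, whatever the dephasing. If one inequality is reversed, sufficiently strong dephasing defeats every Hamiltonian. For a qutrit with given rates, we obtain the region of permanently freezable populations in closed form, up to a set of zero area. Two constant detuned tones freeze every point inside it, and no time-dependent Hamiltonian can hold a point outside it, even approximately. Two modulated tones also control populations and coherences simultaneously.

*Introduction.*—Relaxation and dephasing limit how long a quantum system can be kept on a chosen path. Instead of trying to outrun them, one can prescribe part of the density matrix and solve the master equation for the pulses. The difficulty is that these pulses may diverge at a finite breakdown time, as Lidar and Schneider found for the coherence of a qubit [1].

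Medina and Semião [2] used this approach to control two-level populations and determined which of them can be sustained. Zheng *et al.* [3] extended it to three levels and realized it in a superconducting qutrit. They controlled either two populations or two coherences in runs of 3 μs and observed a freezing of the populations. Their feasible area is plotted for one family of paths at three durations, which leaves open whether freezing can last and whether other pulses could do better. Saurav and Lidar [4] later developed a general theory of preserving one scalar property, with explicit breakdown times for qubits.

A second line of work starts from the fact that a Hamiltonian cannot change the spectrum of a state. Sauer, Gneiting and Buchleitner [5] derived conditions on the spectral moments under which a given state can be made stationary (see also [6]). The required Hamiltonian generally couples all pairs of levels, and they note that periodic driving may outperform static driving. The control of eigenvalues under fast unitaries is studied in [7,8], without constraints on the populations. As remarked in [8], computing stabilizable sets is difficult already for three levels.

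In this letter, we prove a criterion for unlimited population tracking with $N$ levels (Theorem 1). We then solve the qutrit freezing problem against all time-dependent Hamiltonians (Theorem 2), and show that two tones suffice for joint control of populations and coherences (Proposition 3). The pulse law extends that of [2,3], and the use of spectral invariants comes from [5,7,8]. The main new tools are a logarithmic barrier for the coherences and a Lyapunov function of the purity and determinant. Proofs are in the Supplemental Material below.

*Method.*—Let $\dot\rho=-i[H(t),\rho]+\mathcal D(\rho)$, with $\hbar=1$ and $H(t)$ locally integrable. The dissipator has jump operators $\sqrt{W_{jk}}\,|j\rangle\langle k|$, $j\ne k$, and any real diagonal dephasing operators. With populations $p_j=\rho_{jj}$,

$$
\mathcal D(\rho)_{jj}=r_j(p)=\sum_{k\neq j}(W_{jk}p_k-W_{kj}p_j),\qquad 
\mathcal D(\rho)_{jk}=-\Lambda_{jk}\rho_{jk}\quad(j\ne k). \tag{1}
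$$

Here $\Lambda_{jk}$ is half the total jump rate out of levels $j$ and $k$, plus a pure dephasing rate $\gamma_{jk}\ge0$. Thermal excitation is included.

For a preset path $p(t)$ of probability vectors, define the gaps and the required currents

$$
d_k=p_{k-1}-p_k,\qquad J_k=\sum_{j<k}\,[\,r_j(p)-\dot p_j\,],\qquad k=1,\dots,N-1. \tag{2}
$$

Take $H=\sum_k\Omega_k|k-1\rangle\langle k|+\mathrm{H.c.}$ and write $c_k=\rho_{k-1,k}$. The $k$th drive carries the current $2\,\mathrm{Im}(\Omega_k^*c_k)$, so we choose

$$
\Omega_k=-\frac{iJ_k}{2c_k^*}. \tag{3}
$$

For $N=3$ and imaginary $c_k$, these are the pulses of [3]. They are computed in advance from the master equation, and they break down when some $c_k$ reaches zero. What prevents this is the identity

$$
\sum_kJ_k\frac{d}{dt}\ln|c_k|=2\sum_kd_k|\Omega_k|^2-\sum_k\Lambda_{k-1,k}J_k , \tag{4}
$$

from which all longer-range coherences have cancelled.

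For a qutrit, let $(j,k,l)$ denote a permutation of $(0,1,2)$, and put

$$
X_j=|\rho_{kl}|^2,\quad \Lambda_j=\Lambda_{kl},\quad \Lambda=\sum_j\Lambda_j,\quad Z=\rho_{01}\rho_{12}\rho_{20}=T+iQ .
$$

The spectrum is fixed by

$$
u=\tfrac12\mathrm{Tr}\rho^2=\tfrac12\sum_jp_j^2+\sum_jX_j,\qquad v=\det\rho=p_0p_1p_2-\sum_jp_jX_j+2T .
$$

The Hamiltonian does not contribute to their derivatives. With $S=\sum_jp_jr_j$ and $R=\sum_jr_jp_kp_l$, Eq. (1) gives

$$
\dot u=F_u:=S-2\sum_j\Lambda_jX_j,\qquad 
\dot v=F_v:=R+\sum_j(2p_j\Lambda_j-r_j)X_j-2\Lambda T. \tag{5}
$$

*Device.*—Our examples use the qutrit of [3], whose only jumps are $W_{01}=\Gamma_1$ and $W_{12}=\Gamma_2$. Its parameters are

$$
[\Gamma_1^{-1},\Gamma_2^{-1},\Lambda_{01}^{-1},\Lambda_{12}^{-1}]=[9.5,\,4.6,\,6,\,1.9]\ \mu\mathrm s,\qquad \Lambda_{02}=\Lambda_{12}-\Lambda_{01}.
$$

All numbers below are substitutions into closed formulas. We report no experiment or simulation.

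*Results of the population control.*—Label the levels by decreasing population. When this is the energy order, $H$ is the usual ladder Hamiltonian.

**Theorem 1.** *Let $N\ge2$, and let $p(t)$, $t\ge0$, be a $C^2$ path with $p_0>p_1>\dots>p_{N-1}>0$.*

*(a) Suppose that all $d_k$ and $J_k$ are bounded below by positive constants, and that $J_k$ and $\dot J_k$ are bounded. Then, for any dephasing rates and any initial state with populations $p(0)$, pulses of the form (3) track $p(t)$ exactly for all $t\geq0$. They are integrable near $t=0$ and bounded on $[t_0,\infty)$ for each $t_0>0$. If all $c_k(0)\ne0$, they are bounded on $[0,\infty)$.*

*(b) Suppose that $J_k(t_0)<0$ for some $k$ and $t_0$. If all $\gamma_{jl}$ are sufficiently large, no Hamiltonian tracks $p(t)$ from any initial state.*

Apart from borderline cases, a path is therefore feasible at every dephasing strength exactly when, for each $k$, dissipation alone would fill the $k$ most populated levels faster than the path requires.

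For a ladder with decay rates $\Gamma_k>0$, consider the paths of [3]:

$$
p(t)=(1-f)(1,0,\dots,0)+fp^\star,\qquad f=[1+e^{-50(t/t_f-1/2)}]^{-1}.
$$

Here $J_k=\dot f\sum_{j\ge k}p_j^\star+f\,\Gamma_kp_k^\star$, so part (a) applies whenever $p^\star_0>\dots>p^\star_{N-1}>0$. Every such target is approached and held forever by bounded pulses, for every $N$, every $t_f$ and any dephasing. One can take the initial state $\sum_k\sqrt{p_k(0)}\,|k\rangle$. Applying the same pulses to $|0\rangle$ changes the populations by less than $4\times10^{-6}$ at all times, since trace distance cannot grow.

During freezing, the left side of Eq. (4) averages to zero, which fixes a weighted mean drive power. For the target $(0.5,0.3,0.2)$ of [3], it gives $0.4\,\overline{|\Omega_1|^2}+0.2\,\overline{|\Omega_2|^2}\approx0.028\ \mu\mathrm s^{-2}$.

*Results of the population freezing.*—At finite dephasing, more populations can be frozen. We now take $N=3$ and restore the energy labels. We assume that levels 1 and 2 decay to level 0, directly or in cascade. For fixed $p$, define

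$$
\tau_j=r_j\Big[(p_j-p_k)(p_j-p_l)-\frac{S}{2\Lambda_j}\Big],\qquad K=\frac{\Lambda^2S^3}{2\Lambda_0\Lambda_1\Lambda_2}, \tag{6}
$$

$$
\mu=\begin{cases}\displaystyle\min_{s>0}\ \frac1s\prod_j(s+2|\tau_j|)&\text{if all }\tau_j\text{ have the same sign},\\[2mm] 0&\text{otherwise.}\end{cases} \tag{7}
$$

The minimizer is the positive root of $s^3+s^2\sum_j|\tau_j|=4|\tau_0\tau_1\tau_2|$.

**Theorem 2.** *Let $\tau_0\tau_1\tau_2\ne0$.*

*(a) If $K>\mu$, two tones of constant amplitude and detuning, on the transitions $0\leftrightarrow1$ and $1\leftrightarrow2$, produce a stationary state with populations $p$. Every initial state converges to it exponentially.*

*(b) If $K<\mu$, there are $\varepsilon>0$ and $t_*<\infty$ such that no Hamiltonian $H(t)$ keeps the populations within $\varepsilon$ of $p$ for a time $t_*$, from any initial state.*

Part (b) allows a direct $0\leftrightarrow2$ coupling and arbitrarily strong, fast or aperiodic driving. None of these improves on two constant tones. The undecided points, where $K=\mu$ or $\tau_0\tau_1\tau_2=0$, lie on an algebraic curve whenever $\mathcal D(\mathbb 1)\ne0$. This includes the device above.

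Two nearby targets illustrate the criterion, with $S$ and $\tau_j$ in $\mu\mathrm s^{-1}$:

| $p$ | $10^3S$ | $10^4(\tau_0,\tau_1,\tau_2)$ | Permanent freezing |
|---|---|---|---|
| $(0.30,0.39,0.31)$ | $1.70$ | $(-0.29,\,1.28,\,3.97)$ | possible |
| $(0.28,0.42,0.30)$ | $1.64$ | $(0.55,\,3.05,\,4.77)$ | impossible |

In the first row $K>0=\mu$. In the second, $K\approx7.7\times10^{-8}\,\mu\mathrm s^{-2}$, while $\mu\ge4\tau_1\tau_2\approx5.8\times10^{-7}\,\mu\mathrm s^{-2}$. The second target passes the purity test $S>0$ and is excluded by the determinant.

*Results of the coherence control.*—The construction behind Theorem 2(a) also applies to moving targets.

**Proposition 3.** *A $C^1$ path of qutrit states with $Q(t)\neq0$ is generated by a Hamiltonian with $H_{02}=0$ if and only if it satisfies Eqs. (5).*

The Hamiltonian is given explicitly by Eqs. (S2) and (S3). Its diagonal part can be absorbed into the phases of the two tones without changing $p_j$, $X_j$ or $Z$. Thus two modulated tones steer the six quantities $p_1,p_2,X_0,X_1,X_2,T$ together. As long as $Q\neq0$, the only constraints are the two that every Hamiltonian must obey.

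*Application.*—Quantum battery. The battery of [3] uses levels 0 and 1 and was held charged for about 1.2 μs. With $p_2=0$, one has $S<0$ whenever $p_1>1/2$, so at most half an excitation can be held permanently, in agreement with [2].

The first row of the table instead holds $p_1+2p_2=1.01$ excitations permanently in the same device, with the ground state the least populated level. The two tones supply the dissipated energy. This regime relies on coherence: the two most populated levels have a net dissipative outflow, so Theorem 1(b) rules it out at strong dephasing.

*Conclusion.*—We have shown which ordered population paths of an $N$-level system can be tracked indefinitely regardless of dephasing, and which qutrit populations can be frozen at given rates. The results assume a dissipator that does not depend on the drive and, for the constructions, selective tones in the rotating-wave approximation. The borderline cases, and the exact region at finite dephasing for $N\ge4$, remain open.

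## Supplemental Material

### S1. Absence of breakdown: proof of Theorem 1(a)

Assume first that all $c_k(0)\ne0$. Inserting Eq. (3) into the master equation gives an ordinary differential equation that is locally solvable while all $c_k\neq0$. Its solution obeys a Lindblad equation, so it is a state and $|c_k|\le1/2$.

Since $2\,\mathrm{Im}(\Omega_k^*c_k)=J_k$, the actual populations $q$ satisfy $\dot q-r(q)=\dot p-r(p)$. This equation is linear and $q(0)=p(0)$, so $q=p$. With $\Omega_0=\Omega_N=0$, the coherences obey

$$
\dot c_k=i\big(d_k\Omega_k+\Omega_{k+1}^*\rho_{k-1,k+1}-\Omega_{k-1}^*\rho_{k-2,k}\big)-\Lambda_{k-1,k}c_k .
$$

Multiplying by $J_k/c_k=-2i\Omega_k^*$ gives

$$
J_k\frac{\dot c_k}{c_k}=2d_k|\Omega_k|^2-\Lambda_{k-1,k}J_k+2\Omega_k^*\Omega_{k+1}^*\rho_{k-1,k+1}-2\Omega_{k-1}^*\Omega_k^*\rho_{k-2,k}.
$$

The last two terms telescope when summed over $k$. The real part of the sum is Eq. (4).

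Let $d_k\ge d>0$, $J_k\ge J_->0$, $\sum_kJ_k\le J_+$ and $|\dot J_k|\le bJ_k$. Define $V=-\sum_kJ_k\ln|c_k|\ge0$. By Eq. (4),

$$
\dot V\le C_0+bV-2d\sum_k|\Omega_k|^2,\qquad C_0=J_+\max_k\Lambda_{k-1,k}. \tag{S1}
$$

At each time some $|c_k|$ is at most $e^{-V/J_+}$, so $\sum_k|\Omega_k|^2\ge\frac14J_-^2e^{2V/J_+}$. Half of this exponential term absorbs $bV$, up to a constant. Therefore

$$
\dot V\le C-\kappa e^{2V/J_+},\qquad \kappa=dJ_-^2/4,
$$

where $C>0$ does not depend on the initial state. For $y=e^{-2V/J_+}$ this reads $\dot y\ge(2/J_+)(\kappa-Cy)$. Hence

$$
y(t)\ge y(0)e^{-at}+\frac\kappa C(1-e^{-at}),\qquad a=2C/J_+ .
$$

Thus $V$ is bounded uniformly in time. Since $|c_k|\ge e^{-V/J_-}$, the solution is global and the pulses are bounded.

Now let $\rho(0)$ be arbitrary. Mix it, with weight $1/n$, with the pure state $\sum_k\sqrt{p_k(0)}|k\rangle$. The populations are unchanged, and all $c_k(0)\ne0$ for large $n$.

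The bound on $y$ shows, uniformly in $n$, that $V$ is bounded on each $[t_0,\infty)$ and that $V(t)=O(\ln(1/t))$ as $t\to0$. Integrating Eq. (S1) and applying the Cauchy–Schwarz inequality gives

$$
\int_t^{2t}|\Omega_k|^2\,dt'=O\big(\ln(1/t)\big),\qquad \int_t^{2t}|\Omega_k|\,dt'=O\big(\sqrt{t\ln(1/t)}\big).
$$

Summing over dyadic intervals, $\int_0^t|\Omega_k|\,dt'\to0$ as $t\to0$, uniformly in $n$. The solutions are therefore equicontinuous, and a subsequence converges locally uniformly. By Eq. (3) and the lower bound on $|c_k|$, its pulses converge locally uniformly for $t>0$, and hence locally in $L^1$ on $[0,\infty)$. The limit is the required solution. ∎

### S2. Strong dephasing: proof of Theorem 1(b)

Choose a short interval $I$ containing $t_0$, and constants $x_\pm$, such that $J_k<0$ and $p_k<x_-<x_+<p_{k-1}$ on $I$. Suppose that solutions $\rho_n$ track $p$ on $I$ for a sequence of dissipators with $\min_{j\ne l}\gamma_{jl}\to\infty$. Integrating

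$$
\tfrac12\frac{d}{dt}\mathrm{Tr}\rho_n^2=\sum_jp_jr_j-\sum_{j\ne l}\Lambda_{jl}|(\rho_n)_{jl}|^2
$$

shows that the coherences tend to zero in $L^2(I)$. Along a subsequence, $\rho_n(t)\to\mathrm{diag}\,p(t)$ for almost every $t$.

Take a smooth convex function $\varphi$ with $\varphi'=0$ below $x_-$ and $\varphi'=1$ above $x_+$. The Hamiltonian leaves $\mathrm{Tr}\,\varphi(\rho)$ unchanged. Pure dephasing generates unital channels, whose output is majorized by their input, so it cannot increase $\mathrm{Tr}\,\varphi(\rho)$. If $\mathcal D_0$ is the fixed jump part of the dissipator, then

$$
\mathrm{Tr}\,\varphi(\rho_n)\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\mathrm{Tr}[\varphi'(\rho_n)\mathcal D_0(\rho_n)]\,dt .
$$

By dominated convergence, for almost all $t_1<t_2$ in $I$,

$$
\sum_{j<k}p_j\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\sum_{j<k}r_j\,dt .
$$

This says that $\int_{t_1}^{t_2}J_k\,dt\ge0$, a contradiction. ∎

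### S3. The two tones: proof of Proposition 3

**Lemma.** *Let $\rho$ and $M$ be Hermitian $3\times3$ matrices with $Q\ne0$ and $\mathrm{Tr}M=\mathrm{Tr}(\rho M)=\mathrm{Tr}[\mathrm{adj}(\rho)M]=0$, where $\mathrm{adj}$ is the adjugate. Then $i[H,\rho]=M$ for a Hermitian $H$ with $H_{02}=0$.*

*Proof.* Since $Q\neq0$, all $X_j>0$. Take

$$
H=\delta_1|0\rangle\langle0|-\delta_2|2\rangle\langle2|+\big(\alpha\rho_{01}|0\rangle\langle1|+\beta\rho_{12}|1\rangle\langle2|+\mathrm{H.c.}\big). \tag{S2}
$$

The $00$, $22$, $01$ and $12$ entries of $i[H,\rho]=M$ are equivalent to

$$
\begin{gathered}
\mathrm{Im}\,\alpha=-\frac{M_{00}}{2X_2},\qquad \mathrm{Im}\,\beta=\frac{M_{22}}{2X_0},\\
(\delta_1-\alpha d_1)X_2-(\beta Z)^*=-iM_{01}\rho_{10},\\
(\delta_2-\beta d_2)X_0+(\alpha Z)^*=-iM_{12}\rho_{21}.
\end{gathered} \tag{S3}
$$

The imaginary parts of the last two equations determine $\mathrm{Re}\,\beta$ and $\mathrm{Re}\,\alpha$, whose coefficients are $\pm Q\ne0$. Their real parts then determine $\delta_1$ and $\delta_2$.

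The residual $Y=i[H,\rho]-M$ is traceless, so only $Y_{02}=Y_{20}^*$ can be nonzero. Both $\rho$ and $\mathrm{adj}(\rho)$ commute with $\rho$, so $\mathrm{Tr}(\rho Y)=\mathrm{Tr}[\mathrm{adj}(\rho)Y]=0$. Using $\mathrm{adj}(\rho)_{02}=\rho_{01}\rho_{12}-p_1\rho_{02}$, we get

$$
\mathrm{Re}(Y_{02}\,\rho_{02}^*)=\mathrm{Re}[Y_{02}(\rho_{01}\rho_{12})^*]=0 .
$$

Because $Q\neq0$, the numbers $\rho_{02}$ and $\rho_{01}\rho_{12}$ are linearly independent over the reals. Hence $Y_{02}=0$. ∎

For Proposition 3, take $M=\mathcal D(\rho)-\dot\rho$. It is traceless, and the other two trace conditions are Eqs. (5). The resulting $H(t)$ is continuous. Conversely, Eqs. (5) hold for every Hamiltonian. Finally, $\mathcal D$ commutes with conjugation by diagonal unitaries, so the diagonal of $H$ can be moved into the phases of the tones. ∎

### S4. The feasible area: proof of Theorem 2(a)

For $S>0$, the solutions of $F_u=0$ are $X_j=S\theta_j/(2\Lambda_j)$ with $\theta_j\ge0$ and $\sum_j\theta_j=1$. From $\sum_jr_j=0$ one obtains

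$$
R+Sp_j=r_j(p_j-p_k)(p_j-p_l).
$$

Consequently, on these solutions,

$$
F_v=\sum_j\theta_j\tau_j-2\Lambda T,\qquad 4\Lambda^2X_0X_1X_2=K\theta_0\theta_1\theta_2 . \tag{S4}
$$

We next show that

$$
\min_{\theta_j>0,\ \sum_j\theta_j=1}\ \frac{\big(\sum_j\theta_j\tau_j\big)^2}{\theta_0\theta_1\theta_2}=\mu . \tag{S5}
$$

If the signs of the $\tau_j$ differ, both sides vanish. Otherwise we may take all $\tau_j>0$. For $s=\sum_j\theta_j\tau_j$, the three numbers $\theta_j(s+2\tau_j)$ sum to $3s$, so their product is at most $s^3$. This gives

$$
\frac{s^2}{\theta_0\theta_1\theta_2}\ge\frac1s\prod_j(s+2\tau_j)\ge\mu .
$$

At the minimizer $s$ of Eq. (7), the weights $\theta_j=s/(s+2\tau_j)$ sum to one and satisfy $\sum_j\theta_j\tau_j=s$. They attain equality, which proves Eq. (S5).

Let $K>\mu$, so that $S>0$. Choose positive weights with $(\sum_j\theta_j\tau_j)^2<K\theta_0\theta_1\theta_2$, and set

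$$
X_j=\frac{S\theta_j}{2\Lambda_j},\qquad T=\frac{\sum_j\theta_j\tau_j}{2\Lambda},\qquad Q=\sqrt{X_0X_1X_2-T^2}>0 .
$$

Let $\rho_*$ be a Hermitian matrix with diagonal $p$ and these values of $X_j$ and $Z$. Then $F_u=F_v=0$. The lemma, applied to $M=\mathcal D(\rho_*)$, gives a constant Hamiltonian (S2) under which $\rho_*$ is stationary.

It remains to check that $\rho_*$ is a state and is attractive. The argument is standard. If $P$ projects onto the kernel of a stationary state $\sigma$, then $0=\mathrm{Tr}(P\dot\sigma)=\sum_L\mathrm{Tr}(PL\sigma L^\dagger)$. The support of $\sigma$ is therefore invariant under every jump operator $L$. Since both excited levels decay to level 0, this support contains $|0\rangle$.

The positive and negative parts of a stationary Hermitian matrix are themselves stationary, and they have orthogonal supports. They cannot both contain $|0\rangle$ in their support, so one of them vanishes. Thus $\rho_*$, which has unit trace, is positive. The same argument, applied to the difference of two stationary states, gives uniqueness. A unique stationary state of a finite-dimensional Lindblad semigroup attracts every state [9], and by linearity the convergence is exponential. ∎

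### S5. The infeasible area: proof of Theorem 2(b)

It suffices to find a smooth function $\Phi(u,v)$ with $\dot\Phi>0$ at every state with populations $p$. Indeed, $\dot\Phi$ is a continuous function of $\rho$ that does not depend on $H$. By compactness, there are then $\varepsilon,\nu>0$ such that $\dot\Phi\ge\nu$ at all states with populations within $\varepsilon$ of $p$. Since $\Phi$ is bounded on states, any $t_*>(\max\Phi-\min\Phi)/\nu$ works.

If $S<0$, take $\Phi=-u$. Now let $S\ge0$. Then $\mu>K\ge0$, so the $\tau_j$ have a common sign $\varsigma$. Every state with populations $p$ corresponds to a point of the compact set

$$
\mathcal C=\Big\{\xi=(X_0,X_1,X_2,T):\ X_j\ge0,\ \sum_jX_j\le1,\ T^2\le X_0X_1X_2\Big\}.
$$

Both $\eta=(u,v)$ and $F=(F_u,F_v)$ are affine functions of $\xi$.

*Step 1: on $\mathcal C$, $F_u=0$ implies $\varsigma F_v>0$.* For $S>0$, Eq. (S4) gives

$$
\varsigma F_v\ge\sum_j\theta_j|\tau_j|-\sqrt{K\theta_0\theta_1\theta_2}.
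$$

This is positive by Eq. (S5) when all $\theta_j>0$, and it is clearly positive when some $\theta_j=0$. For $S=0$, we have $X_j=T=0$ and $F_v=R=\tau_0$.

*Step 2: each fiber $\mathcal C_\eta=\{\xi\in\mathcal C:\eta(\xi)=\eta\}$ is convex.* Fixing $u$ fixes $\sum_jX_j$, and fixing $v$ is an affine constraint. It is therefore enough to show that $G=\sqrt{X_0X_1X_2}$ is concave on each triangle $\sum_jX_j=\text{const}$. Along a line in its interior, with $a_j=X_j'/X_j$,

$$
\frac{4G''}{G}=\Big(\sum_ja_j\Big)^2-2\sum_ja_j^2 .
$$

Since $\sum_jX_j'=0$, two of the $a_j$ have a nonpositive product, say $a_0a_1\le0$. Then

$$
\Big(\sum_ja_j\Big)^2\le2(a_0+a_1)^2+2a_2^2\le2\sum_ja_j^2,
$$

so $G''\le0$. Concavity extends to the closed triangle by continuity.

*Step 3: separation.* By Steps 1 and 2, the image of a nonempty fiber under $(F_u,\varsigma F_v)$ is compact, convex and disjoint from the ray $\{0\}\times(-\infty,0]$. Strict separation gives $n_1$ and $n_2\ge0$ with $n_1F_u+n_2\varsigma F_v>0$ on the fiber. By compactness we may increase $n_2$ slightly and then normalize it to one. So there is a number $m_\eta$ with $m_\eta F_u+\varsigma F_v>0$ on $\mathcal C_\eta$.

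Because $\mathcal C$ is compact, the same $m_\eta$ works on all nearby fibers. The inequality is preserved under convex combinations of such numbers. A partition of unity therefore gives a smooth, compactly supported function $m(u,v)$ with

$$
m(\eta(\xi))\,F_u(\xi)+\varsigma F_v(\xi)>0\qquad\text{for all }\xi\in\mathcal C. \tag{S6}
$$

*Step 4: integration.* Through each point $(u,v)$ of the plane passes a unique global solution of $dv/du=-\varsigma\,m(u,v)$. Define $\Phi(u,v)$ as $\varsigma$ times the value of this solution at $u=0$. Then $\Phi$ is smooth, and the variational equation gives $\partial_v\Phi=\varsigma\lambda$ with $\lambda>0$. Since $\Phi$ is constant along these solutions, $\partial_u\Phi=m\lambda$. By Eq. (S6),

$$
\dot\Phi=\lambda\,(mF_u+\varsigma F_v)>0 .
$$

This is the required function. ∎

### S6. The undecided points

If $\tau_0\tau_1\tau_2\neq0$ and $K=\mu$, then either $S=0$ or the cubic $\mathcal P(s)=\prod_j(s+2\tau_j)-Ks$ has a multiple root. All undecided points are therefore zeros of the polynomial $S\,\tau_0\tau_1\tau_2\,\mathrm{disc}\,\mathcal P$ in $p$. We show that this polynomial does not vanish identically when $r^0=r(\frac13,\frac13,\frac13)\ne0$.

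Put $p_j=\frac13+\epsilon r_j^0$. Then $S=\epsilon|r^0|^2+O(\epsilon^2)$, so $S$ and the brackets in Eq. (6) are nonzero for small $\epsilon>0$. No $r_j$ vanishes identically in $p$, by the decay assumption. For the discriminant, write

$$
\epsilon^{-3}\mathcal P(\epsilon z)=\prod_j\big(z-z_j+O(\epsilon)\big)-\big(k_0\epsilon+O(\epsilon^2)\big)z,\qquad z_j=\frac{r_j^0|r^0|^2}{\Lambda_j},\quad k_0>0 .
$$

The $z_j$ are not all zero and satisfy $\sum_j\Lambda_jz_j=0$. So at most two of them coincide, and their common value $\bar z$ is then nonzero. If the $z_j$ are distinct, the roots are simple for small $\epsilon$. Otherwise, a multiple root would be the critical point at $\bar z+O(\epsilon)$. The value there is $-k_0\epsilon\bar z+O(\epsilon^2)\ne0$, so the roots are again simple. ∎
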